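\documentclass[reqno]{amsart}
\usepackage[top=1.1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[]{A short construction of admissible solutions of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Euler equations; Admissible solutions; Convex integration; Weak-strong uniqueness.}
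\subjclass[2020]{35A02, 35D30, 35Q31.}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cheskidov, Zeng and Zhang:
in every dimension $d\ge2$, rough initial data in $C^{1-\kappa}(\T^d)$ or
$W^{1,p}(\T^d)$ that are stable under radial multipliers and satisfy an
intermittency condition give rise to infinitely many global dissipative Euler
solutions in $C([0,\infty);L^2)$. The regularity, roughness and intermittency
hypotheses are needed only for the convergence of one numerical series. The proof
switches off the Littlewood--Paley blocks of the data one after another, and
removes the resulting Reynolds stress by adding one shear flow at a time. The
solutions have strictly decreasing energy for all time.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Non-uniqueness below the Lions and Yudovich classes}

Let $d\ge2$ and $\T^d=(\R/\Z)^d$. This paper concerns the Cauchy problem
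\begin{equation}\label{euler}
\left\{\begin{aligned}
&\p_tu+\Div(u\otimes u)+\nabla P=0,\\
&\Div u=0,\\
&u(0)=v_0,
\end{aligned}\right.
\end{equation}
for a velocity $u$ and a pressure $P$ on $[0,\infty)\times\T^d$. We write
$\|\cdot\|_p$ for the norm of $L^p(\T^d)$. By a \emph{weak solution} we mean a
divergence-free $u\in C([0,\infty);L^2)$ with $u(0)=v_0$ such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\T^d}\bigl(u\cdot\p_t\varphi+u\otimes u:\nabla\varphi\bigr)\dd x\dd t=0
\end{equation}
for all divergence-free $\varphi\in C_c^\infty((0,\infty)\times\T^d)$. It is
\emph{admissible} if $\|u(t)\|_2\le\|v_0\|_2$ for all $t$. Admissible solutions
are dissipative in the sense of Lions, see \cite[Appendix B]{DLS10}.

Scheffer \cite{Sch93} and Shnirelman \cite{Shn97} discovered that distributional
solutions of \eqref{euler} are not unique. De~Lellis and Sz\'ekelyhidi
\cite{DLS09,DLS10} explained this by convex integration and showed that
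admissibility does not restore uniqueness. On the other hand, by Lions' principle
\cite{L96}, an admissible solution agrees with any solution from the same data
whose strain lies in $L^1_tL^\infty_x$. In two dimensions, Yudovich \cite{Y63}
proved uniqueness among solutions with bounded vorticity.

Explicit data with many admissible solutions were found by Sz\'ekelyhidi
\cite{Sz11} (the flat vortex sheet) and by Mengual \cite{M23}, whose power-law
vortices come arbitrarily close to both uniqueness classes. Recently, Cheskidov,
Zeng and Zhang \cite{CZZ} treated a large class of such data in every dimension.
Our aim is to give an elementary proof of their theorem, whose hypotheses we now
recall.

\begin{definition}[\cite{CZZ}]\label{def-stable}
A divergence-free $v_0\in L^2(\T^d)$ is \emph{stable under radial multipliers} if
each Fourier multiplier with a bounded, real, radial symbol maps $v_0$ to a
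stationary weak solution of the Euler equations.
\end{definition}

Shear flows $f(x_1,\dots,x_{d-1})e_d$ have this property. Fix an even function
$\eta_0\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-1,1]$ and to $0$ outside
$(-2,2)$. Let $\Delta_{\le n}$ and $\Delta_n$ be the multipliers with symbols
\[
\chi_{\le n}(\xi):=\eta_0(2^{-n}|\xi|)\quad(n\ge0),\qquad
\chi_n:=\chi_{\le n}-\chi_{\le n-1}\quad(n\ge1).
\]
Note that $\chi_n\ge0$, because $\chi_{\le n}=1$ on the support of
$\chi_{\le n-1}$. For $1\le q<p\le\infty$, the \emph{intermittency dimension}
$D_{n,q,p}$ is the largest $D\in[0,d]$ with
\begin{equation}\label{def-D}
\|\Delta_nv_0\|_p\le C_B\,2^{(d-D)(\frac1q-\frac1p)n}\|\Delta_nv_0\|_q.
\end{equation}
Here $C_B$ is a fixed constant for which Bernstein's inequality, the case $D=0$,
holds. The conditions below are required for all sufficiently large $n$ and $m$.
For data in $C^{1-\kappa}$ they read:
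\begin{enumerate}
\item[(H1)] $|D_{n,2,\infty}-D_{m,1,\infty}|\le\kappa_1$, for some
$\kappa_1\in[0,\kappa)$;
\item[(H2)] $\|\Delta_nv_0\|_\infty\gtrsim2^{-(1-\kappa_2)n}$, for some
$\kappa_2>(\kappa+\kappa_1)/2$.
\end{enumerate}
For data in $W^{1,p}$ they read, with some $\kappa_*\in(0,d]$, $C_*\in(0,1/4)$ and
$\sigma:=\kappa_*C_*/p$:
\begin{enumerate}
\item[(H1)$'$] $d-D_{n,2,p}\ge\kappa_*$ and $|D_{n,1,p}-D_{m,2,p}|\le\sigma$;
\item[(H2)$'$] $\|\Delta_nv_0\|_p\gtrsim2^{-(1+\sigma)n}$.
\end{enumerate}

\begin{theorem}[Global dissipative solutions, {\cite[Theorems 1.4, 1.5 and 1.8]{CZZ}}]
\label{thm-main}
Let $d\ge2$ and let $v_0$ be stable under radial multipliers. Suppose that one of
the following holds:
\begin{enumerate}
\item[(i)] $v_0\in C^{1-\kappa}(\T^d)$ with $0<\kappa<1$, and {\rm(H1)}, {\rm(H2)}
are satisfied;
\item[(ii)] $v_0\in W^{1,p}(\T^d)$ with $2<p<\infty$, and {\rm(H1)$'$},
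{\rm(H2)$'$} are satisfied.
\end{enumerate}
Then \eqref{euler} has infinitely many admissible, hence dissipative, weak
solutions $u\in C([0,\infty);L^2)$. They can be taken with $\|u(t)\|_2$ strictly
decreasing on $[0,\infty)$.
\end{theorem}

\subsection{General result: a summability criterion}

Both cases of Theorem \ref{thm-main} follow from one statement about $L^2$ data.

\begin{theorem}[Global energy channel]\label{thm-general}
Let $d\ge2$. Let $v_0$ be stable under radial multipliers and not a trigonometric
polynomial, and assume that
\begin{equation}\label{sum}
\sum_{n\ge1}\frac{2^{-n}\|\Delta_nv_0\|_1}{\|v_0-\Delta_{\le n}v_0\|_2^2}<\infty.
\end{equation}
Then there is a continuous non-decreasing function $G$ on $[0,\infty)$, smooth and
positive on $(0,\infty)$ and with $G(0)=0$, that has the following property. For
every $E\in C([0,\infty))\cap C^\infty((0,\infty))$ with
\begin{equation}\label{channel}
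E(0)=\|v_0\|_2^2,\qquad E(t)\ge\|v_0\|_2^2-\tfrac12G(t)\quad(t>0),
\end{equation}
the problem \eqref{euler} has a weak solution with $\|u(t)\|_2^2=E(t)$ for all
$t\ge0$.
\end{theorem}

\subsection{Comments on the results}\

\medskip\noindent
{\bf$\bullet$ Scope.} The energy channel \eqref{channel} is global in time and
contains the constant profile. No bound on $E'$ is imposed; compare
\cite[Theorem 2.4]{CZZ}. Condition \eqref{sum} is strictly weaker than the
hypotheses of Theorem \ref{thm-main}. For example, for $\beta>1$ the shear
\[
v_0(x)=\sum_{n\ge1}n^\beta2^{-n}\cos(2\pi2^nx_1)\,e_d
\]
lies in every $C^{1-\kappa}$, violates (H2), and lies in no $W^{1,p}$ with $p>2$.
The $n$-th term of \eqref{sum} is nevertheless $O(n^{-\beta})$.

\medskip\noindent
{\bf$\bullet$ Closely related work.} Armegioiu \cite[Theorem 1.2]{A26} recently
characterized the stationary flows that are not unique among admissible
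solutions, by an Osgood condition on the longitudinal velocity increments. He also
obtains solutions in $C_tL^2$ with strictly decreasing energy. Our data are
stationary, so we do not enlarge the known class of non-unique data; the
contribution here is the proof. In \cite{A26} one first constructs a positive
stress that redistributes momentum, and then applies convex integration. To reach
Theorem \ref{thm-main} that way, one must also derive the Osgood condition from
the intermittency hypotheses. Under radial stability, a one-line formula for the
background flow and Plancherel's identity suffice.

Demmel and Wiedemann \cite{DW26} gave a self-contained plane wave construction of
an admissible solution for arbitrary $L^2$ data. It produces weakly continuous
solutions and does not give the monotone energy required here.

\subsection{Ideas of the proof}\

\medskip\noindent
{\bf$\bullet$ Switching off dyadic blocks.} From \cite{CZZ} we take the idea of
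starting with a time-dependent radial multiplier of $v_0$ that loses its high
frequencies. Our multiplier removes one block at a time. Removing $\Delta_nv_0$
during a time $\tau$ creates a stress of size $\tau^{-1}2^{-n}\|\Delta_nv_0\|_1$.
The higher blocks are already gone, and have released an energy of at least
$\|v_0-\Delta_{\le n}v_0\|_2^2$. We choose $\tau$ so that this energy pays for the
stress, and \eqref{sum} says that the total time spent is finite. The comparison
then holds at every $t>0$. This replaces the approximate $\Lambda$-Euler equations
of \cite{CZZ}, their multiplier estimates, the comparison of dissipation rates,
and the separate extension to large times.

\medskip\noindent
{\bf$\bullet$ One shear at a time.} That a relaxed solution with spare energy
yields exact solutions is the subsolution principle of \cite{DLS10}. We prove the
version we need from scratch, by combining known devices. The induction, which
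compares the $L^1$ norm of the stress with the energy gap, is of the kind used in
\cite{BMS21}. The building blocks are one-dimensional versions of the Mikado flows
of \cite{DS17}, concentrated as in \cite{BV19,MS18,CL22}. Following Nash
\cite{N54}, we cancel a locally finite sum of rank-one tensors term by term.

Since each shear is chosen after the previous ones, no interaction between
different directions has to be estimated, even for $d=2$. Since all errors are
measured against the energy gap at the same time $t$, and this gap tends to zero
as $t\to0$, the initial datum is attained automatically. We need no frequency
hierarchy, no mollification and no inductive bounds on derivatives. The only
tools are Plancherel's identity and standard Littlewood--Paley bounds.

\section{Convex integration scheme}\label{sec-scheme}

Matrices carry the Frobenius norm, and $(\Div A)_i=\sum_j\p_jA_{ij}$. A
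\emph{relaxed solution} is a pair $(u,R)$, smooth on $(0,\infty)\times\T^d$ and
with $R$ symmetric, such that for every $t>0$
\begin{equation}\label{relaxed}
\Div u=0,\qquad \p_tu+\Div(u\otimes u+R)\ \text{ is a gradient}.
\end{equation}
Adding a smooth scalar function times $\Id$ to $R$ preserves \eqref{relaxed}. We
use the following simplified form of the inverse divergence of \cite{DLS13}:
\[
\cR f:=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^T,
\]
where $\Delta^{-1}$ annihilates constants. If $f$ has zero mean, then
$\Div\cR f-f=\nabla\Div\Delta^{-1}f$ is a gradient. By Plancherel, $\cR$ and
$\cR\p_j$ are bounded on $L^2$. We also have Bernstein's inequality
\begin{equation}\label{bernstein}
\|\cR\Delta_nf\|_1\le C_0\,2^{-n}\|\Delta_nf\|_1,\qquad n\ge1.
\end{equation}
Indeed, the symbol of $\cR$ is smooth and homogeneous of degree $-1$ away from the
origin. So on the range of $\Delta_n$, it acts by convolution with the
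periodization of $2^{(d-1)n}H(2^nx)$, where $H$ is a fixed Schwartz function.

Set $K:=4d^2$. The proof consists of the next two propositions.

\begin{proposition}[Initial relaxed solution]\label{prop-initial}
Let $v_0$ be as in Theorem \ref{thm-general}. There is a relaxed solution
$(u_0,R_0)$ such that $u_0(t)\to v_0$ in $L^2$ as $t\to0$, the function
$G(t):=\|v_0\|_2^2-\|u_0(t)\|_2^2$ is positive and non-decreasing on $(0,\infty)$,
and
\begin{equation}\label{initial-est}
K\|R_0(t)\|_1\le\tfrac12G(t)\qquad\text{for all }t>0.
\end{equation}
\end{proposition}

\begin{proposition}[Inductive step]\label{prop-step}
Let $E\in C^\infty((0,\infty))$. Let $(u,R)$ be a relaxed solution whose energy gap
$g(t):=E(t)-\|u(t)\|_2^2$ satisfies
\begin{equation}\label{induct}
g(t)>0,\qquad K\|R(t)\|_1\le g(t)\qquad\text{for all }t>0.
\end{equation}
Then there is a relaxed solution $(\tilde u,\tilde R)$, with gap
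$\tilde g:=E-\|\tilde u\|_2^2$, which again satisfies \eqref{induct} and for which
\begin{equation}\label{step-est}
\tilde g(t)\le\tfrac45\,g(t),\qquad\|\tilde u(t)-u(t)\|_2^2\le g(t)
\qquad\text{for all }t>0.
\end{equation}
\end{proposition}

We prove Proposition \ref{prop-initial} in Section \ref{sec-initial},
Proposition \ref{prop-step} in Sections \ref{sec-shear} and \ref{sec-step}, and the
theorems in Section \ref{sec-proofs}.

\section{Initial relaxed solution}\label{sec-initial}

\begin{proof}[Proof of Proposition \ref{prop-initial}]
Let $b_n:=\|v_0-\Delta_{\le n}v_0\|_2^2$. This is positive, since $v_0$ is not a
trigonometric polynomial. Set
\[
\tau_n:=2^{-n}+4KC_0\,\frac{2^{-n}\|\Delta_nv_0\|_1}{b_n}\quad(n\ge1),\qquad
T_n:=\sum_{j>n}\tau_j\quad(n\ge0).
\]
By \eqref{sum}, the times $T_n$ are finite and decrease strictly to $0$. Take a
smooth non-increasing $\vartheta:\R\to[0,1]$ with $\vartheta=1$ on $(-\infty,0]$,
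$\vartheta=0$ on $[1,\infty)$ and $|\vartheta'|\le2$. Define
\begin{equation}\label{def-u0}
u_0(t):=\Delta_{\le0}v_0+\sum_{n\ge1}\vartheta\Bigl(\frac{t-T_n}{\tau_n}\Bigr)\Delta_nv_0,
\qquad R_0:=-\cR\,\p_tu_0.
\end{equation}
The $n$-th term is switched off during $[T_n,T_{n-1}]$. So the sum is locally
finite for $t>0$, and $(u_0,R_0)$ is smooth.

The field $u_0(t)$ is obtained from $v_0$ by a multiplier with a radial symbol
$\rho_t$ taking values in $[0,1]$. By Definition \ref{def-stable}, it is
divergence-free and $\Div(u_0\otimes u_0)$ is a gradient. As $\p_tu_0$ has zero
mean, $(u_0,R_0)$ is a relaxed solution. The symbol $\rho_t$ is non-increasing in
$t$, and
\[
\chi_{\le n-1}\le\rho_t\le\chi_{\le n}\qquad\text{for }t\in[T_n,T_{n-1}].
\]
By Plancherel, $u_0(t)\to v_0$ in $L^2$ as $t\to0$, the function $G$ is
non-decreasing, and for $t\in[T_n,T_{n-1}]$
\[
G(t)=\sum_{\xi\in\Z^d}\bigl(1-\rho_t(\xi)^2\bigr)|\widehat{v_0}(\xi)|^2
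\ge\sum_{\xi\in\Z^d}\bigl(1-\chi_{\le n}(\xi)\bigr)^2|\widehat{v_0}(\xi)|^2=b_n>0.
\]
On the same interval only the $n$-th term of \eqref{def-u0} varies, so
\eqref{bernstein} gives
\[
K\|R_0(t)\|_1\le\frac{2KC_0}{\tau_n}\,2^{-n}\|\Delta_nv_0\|_1\le\tfrac12b_n\le\tfrac12G(t).
\]
For $t\ge T_0$ we have $R_0(t)=0$ and $G(t)=G(T_0)>0$. This proves
\eqref{initial-est}.
\end{proof}

\section{Velocity perturbation and Reynolds stress}\label{sec-shear}

A single concentrated shear converts a rank-one piece of the stress into kinetic
energy.

\begin{lemma}[Adding one shear]\label{lem-shear}
Let $(u,R)$ be a relaxed solution and $k\in\Z^d\setminus\{0\}$. Let $a(t,x)$ be a
smooth function that vanishes for $t$ outside a compact interval
$J\subset(0,\infty)$. For every $\ve>0$ there are smooth $w$ and $S$, vanishing for
$t\notin J$, such that $(u+w,\ R-a^2k\otimes k+S)$ is a relaxed solution and
\begin{equation}\label{shear-est}
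\|w(t)\|_1+\|S(t)\|_1+\bigl|\|w(t)\|_2^2-\|a(t)k\|_2^2\bigr|\le\ve
\qquad\text{for all }t>0.
\end{equation}
\end{lemma}

\begin{proof}
Since $d\ge2$, there is $\zeta\in\Z^d\setminus\{0\}$ with $\zeta\cdot k=0$. For a
function $\psi$ on $\T$ and $\lambda\in\mathbb N$, write
$\psi_\lambda(x):=\psi(\lambda\zeta\cdot x)$. Given $\delta\in(0,1)$, choose
$\Phi\in C^\infty(\T)$, supported in an interval of length $\delta^2$, such that
$\phi:=\Phi'$ has $\int_\T\phi^2=1$. By Cauchy--Schwarz,
$\|\phi_\lambda\|_1=\int_\T|\phi|\le\delta$. Below, $O(\lambda^{-1})$ is uniform on
$J\times\T^d$, with a constant that may depend on $\delta$.

\medskip\noindent{\bf Perturbation.} Define
\[
w:=\frac{1}{\lambda|\zeta|^2}\Div\bigl(a\,\Phi_\lambda\,(k\otimes\zeta-\zeta\otimes k)\bigr)
=\underbrace{a\,\phi_\lambda\,k}_{w^{(p)}}
+\underbrace{\frac{\Phi_\lambda}{\lambda|\zeta|^2}
\bigl((\zeta\cdot\nabla a)k-(k\cdot\nabla a)\zeta\bigr)}_{w^{(c)}}.
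\]
As the divergence of a skew-symmetric matrix, $w$ is divergence-free and has zero
mean. The principal part $w^{(p)}$ is bounded uniformly in $\lambda$, while
$w^{(c)}$ and $\p_tw^{(c)}$ are $O(\lambda^{-1})$. In particular,
\begin{equation}\label{w-est}
\|w\|_1\le\delta\,|k|\sup|a|+O(\lambda^{-1}),\qquad
w\otimes w-w^{(p)}\otimes w^{(p)}=O(\lambda^{-1}).
\end{equation}

\medskip\noindent{\bf Stress.} Because $k\cdot\nabla\phi_\lambda=0$, the mean-zero
field $F:=\p_tw+\Div(w^{(p)}\otimes w^{(p)}-a^2k\otimes k)$ equals
\begin{equation}\label{def-F}
F=\phi_\lambda\,(\p_ta)\,k+(\phi_\lambda^2-1)\,(k\cdot\nabla a^2)\,k+\p_tw^{(c)}.
\end{equation}
Set
\[
S:=-(u\otimes w+w\otimes u)-\bigl(w\otimes w-w^{(p)}\otimes w^{(p)}\bigr)-\cR F.
\]
Passing from $(u,R)$ to $(u+w,R-a^2k\otimes k+S)$ changes the expression in
\eqref{relaxed} by $F-\Div\cR F$, which is a gradient. So the new pair is a relaxed
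solution.

\medskip\noindent{\bf Estimates.} Let $\psi$ be either $\phi$ or $\phi^2-1$. It has
zero mean, so $\psi=\Psi'$ with $\Psi\in C^\infty(\T)$. For any smooth vector field
$f$ on $J\times\T^d$ that does not depend on $\lambda$,
\[
\psi_\lambda f=\frac{1}{\lambda|\zeta|^2}
\bigl((\zeta\cdot\nabla)(\Psi_\lambda f)-\Psi_\lambda\,(\zeta\cdot\nabla)f\bigr).
\]
Since $\cR$ and $\cR\p_j$ are bounded on $L^2$, both $\|\cR(\psi_\lambda f)\|_2$
and $\int\psi_\lambda f\dd x$ are $O(\lambda^{-1})$. With \eqref{def-F}, this gives
$\|\cR F\|_1\le\|\cR F\|_2=O(\lambda^{-1})$. Using also \eqref{w-est}, we obtain
\begin{gather*}
\|S\|_1\le2\delta\,|k|\sup|a|\sup_{J\times\T^d}|u|+O(\lambda^{-1}),\\
\|w\|_2^2-\|ak\|_2^2=|k|^2\int_{\T^d}(\phi_\lambda^2-1)a^2\dd x+O(\lambda^{-1})
=O(\lambda^{-1}).
\end{gather*}
Choosing first $\delta$ small and then $\lambda$ large gives \eqref{shear-est}.
\end{proof}

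\section{Inductive estimates}\label{sec-step}

\begin{proof}[Proof of Proposition \ref{prop-step}]
{\bf Step 1: decomposition of the stress.} Replacing $R$ by its traceless part
does not increase $|R|$, so we may assume that $R$ is traceless. Let
\[
r:=\bigl(|R|^2+(g/K)^2\bigr)^{1/2}.
\]
This function is smooth, and $r>|R_{il}|$ for all $i,l$. The pair
$(u,R+d\,r\,\Id)$ is a relaxed solution, and
\begin{equation}\label{decomp}
R+d\,r\,\Id=\sum_{i}(r+R_{ii})\,e_i\otimes e_i
+\sum_{i<l}\sum_{\pm}\frac{r\pm R_{il}}{2}\,(e_i\pm e_l)\otimes(e_i\pm e_l).
\end{equation}
All coefficients are positive, so they have smooth square roots. Multiply
\eqref{decomp} by a locally finite partition of unity $1=\sum_m\theta_m(t)^2$ on
$(0,\infty)$, with $\theta_m\in C_c^\infty((0,\infty))$, and enumerate the terms.
This gives
\begin{equation}\label{rank-one}
R+d\,r\,\Id=\sum_{j\ge1}a_j^2\,k_j\otimes k_j,\qquad k_j\in\Z^d\setminus\{0\}.
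\end{equation}
Here $a_j$ is smooth and vanishes for $t$ outside a compact interval
$J_j\subset(0,\infty)$, and each compact subset of $(0,\infty)$ meets only finitely
many $J_j$. By \eqref{induct}, $g/K\le\int r\dd x\le2g/K$. Taking the trace in
\eqref{rank-one} and recalling that $K=4d^2$, we find
\begin{equation}\label{def-h}
h:=\sum_j\|a_jk_j\|_2^2=d^2\int_{\T^d}r\dd x\in\bigl[\tfrac14g,\ \tfrac12g\bigr].
\end{equation}

\medskip\noindent{\bf Step 2: cancellation.} Starting from $(u,R+d\,r\,\Id)$, apply
Lemma \ref{lem-shear} successively with $(a_j,k_j,J_j)$, $j=1,2,\dots$. Call the
outputs $w_j,S_j$, and write $W_j:=w_1+\dots+w_j$ and $W_0:=0$. When $w_j$ is
chosen, the fields $W_{j-1}$ and $u+W_{j-1}$ are already fixed, and they are
bounded on $J_j\times\T^d$. If $f$ is either of them, then
$|\int f\cdot w_j\dd x|\le\|f\|_\infty\|w_j\|_1$. So by taking $\ve$ small in
\eqref{shear-est} we can ensure, for both choices of $f$,
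\begin{equation}\label{small}
\|S_j\|_1+\bigl|\|f+w_j\|_2^2-\|f\|_2^2-\|a_jk_j\|_2^2\bigr|\le2^{-j}\,\frac{g}{4K}
\qquad\text{for all }t>0.
\end{equation}
Indeed, $g$ has a positive minimum on $J_j$, and the left side vanishes for
$t\notin J_j$.

On each compact time interval only finitely many steps change anything. By
\eqref{rank-one}, the process therefore ends in the relaxed solution
\[
\tilde u:=u+\sum_jw_j,\qquad\tilde R:=\sum_jS_j.
\]

\medskip\noindent{\bf Step 3: energy.} Sum \eqref{small} over $j$. The energies
telescope, and $4K\ge64$, so
\[
K\|\tilde R\|_1\le\frac g4,\qquad
\bigl|\|\tilde u-u\|_2^2-h\bigr|\le\frac g{64},\qquad
\bigl|\|\tilde u\|_2^2-\|u\|_2^2-h\bigr|\le\frac g{64}.
\]
By \eqref{def-h}, the second bound gives $\|\tilde u-u\|_2^2\le g$. The third says
that $|\tilde g-(g-h)|\le g/64$, and hence $\frac14g\le\tilde g\le\frac45g$. In
particular $\tilde g>0$ and $K\|\tilde R\|_1\le\tilde g$. Thus \eqref{induct} and
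\eqref{step-est} hold.
\end{proof}

\section{Proof of the main results}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Take $(u_0,R_0)$ and $G$ from Proposition \ref{prop-initial}, with $G(0):=0$. If
$E$ satisfies \eqref{channel}, then
\[
g_0:=E-\|u_0\|_2^2\ge\tfrac12G>0\quad\text{on }(0,\infty),\qquad
g_0(t)\to0\quad\text{as }t\to0.
\]
By \eqref{initial-est}, the pair $(u_0,R_0)$ satisfies \eqref{induct}. Iterating
Proposition \ref{prop-step} gives relaxed solutions $(u_q,R_q)$ such that, for all
$t>0$,
\[
K\|R_q\|_1\le E-\|u_q\|_2^2\le(4/5)^qg_0,\qquad
\|u_{q+1}-u_q\|_2\le(4/5)^{q/2}g_0^{1/2}.
\]
Hence, locally uniformly in $t>0$, $u_q$ converges in $L^2$ to a divergence-free
field $u$, and $R_q\to0$ in $L^1$. So $u\in C((0,\infty);L^2)$ and $\|u\|_2^2=E$.
Testing \eqref{relaxed} with divergence-free fields and letting $q\to\infty$ gives
\eqref{weak}. Finally, since $\sum_q(4/5)^{q/2}<10$,
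\[
\|u(t)-v_0\|_2\le10\,g_0(t)^{1/2}+\|u_0(t)-v_0\|_2\to0\qquad\text{as }t\to0.
\]
Thus $u$ extends to an element of $C([0,\infty);L^2)$ with $u(0)=v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
{\bf Step 1: verification of \eqref{sum}.} Put $p=\infty$ in case (i). By (H2) or
(H2)$'$, $v_0$ is not a trigonometric polynomial. For $q\in\{1,2\}$ we have
\begin{equation}\label{saturate}
\|\Delta_nv_0\|_q\simeq2^{-(d-D_{n,q,p})(\frac1q-\frac1p)n}\|\Delta_nv_0\|_p,
\end{equation}
uniformly in $n$. Indeed, if $D_{n,q,p}<d$, then equality holds in \eqref{def-D} at
$D=D_{n,q,p}$, by maximality. If $D_{n,q,p}=d$, then \eqref{saturate} follows from
\eqref{def-D} and $\|\cdot\|_q\le\|\cdot\|_p$.

Write $\beta_n:=d-D_{n,1,p}$ and $\gamma_n:=d-D_{n+1,2,p}$, and let $A_n$ be the
$n$-th term of \eqref{sum}. Since $0\le\chi_{n+1}\le1-\chi_{\le n}$, the denominator
of $A_n$ is at least $\|\Delta_{n+1}v_0\|_2^2$. By \eqref{saturate}, for large $n$,
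\begin{equation}\label{An}
A_n\lesssim2^{\left[(\gamma_n-\beta_n)(1-\frac1p)-\frac{\gamma_n}{p}\right]n}\;
\frac{2^{-n}\|\Delta_nv_0\|_p}{\|\Delta_{n+1}v_0\|_p^2}.
\end{equation}

In case (i), $\|\Delta_nv_0\|_\infty\lesssim2^{-(1-\kappa)n}$. So the quotient in
\eqref{An} is $\lesssim2^{(\kappa-2\kappa_2)n}$ by (H2), while
$\gamma_n-\beta_n\le\kappa_1$ by (H1). Therefore
\[
A_n\lesssim2^{-(2\kappa_2-\kappa-\kappa_1)n}.
\]
In case (ii), $\|\Delta_nv_0\|_p\lesssim2^{-n}$. So the quotient is
$\lesssim2^{2\sigma n}$ by (H2)$'$, while $\gamma_n-\beta_n\le\sigma$ and
$\gamma_n\ge\kappa_*$ by (H1)$'$. Therefore
\[
A_n\lesssim2^{(3\sigma-\kappa_*/p)n}=2^{-(1-3C_*)\kappa_*n/p}.
\]
In both cases $A_n$ decays geometrically, and \eqref{sum} holds.

\medskip\noindent{\bf Step 2: choice of the energy.} Let $G$ be given by
Theorem \ref{thm-general}. For $0<s\le\frac12$, the profile
\[
E_s(t):=\|v_0\|_2^2-s\,\frac{t}{1+t}\,G(t)
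\]
satisfies \eqref{channel}. It is strictly decreasing on $[0,\infty)$, because $G$
is non-decreasing and positive for $t>0$. Theorem \ref{thm-general} provides a weak
solution with energy $E_s$, and this solution is admissible. Different values of
$s$ give different energies at every $t>0$, so these solutions are pairwise
distinct.
\end{proof}

\end{document}
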